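# Optimal Estimation and Inference for First-Price Auctions with Unobserved Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density of private values in first-price auctions when bidders share information that the econometrician does not observe. For a density with $R$ derivatives and a sample of $L$ auctions, we determine the minimax sup-norm rate, including logarithmic factors, in two leading models. If the heterogeneity is additive and three or more bids are recorded, the rate is $L^{-R/(2R+5)}$, with no restriction on the distribution of the heterogeneity. If it is nonseparable, the rate is $(\log L/L)^{R/(2R+6)}$, and two bids per auction attain it. In both cases, not observing the heterogeneity costs exactly one derivative. The estimators are explicit and, when undersmoothed, asymptotically normal. A multiplier bootstrap gives uniform confidence bands whose coverage is asymptotically exact, uniformly over the model.

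## 1 Introduction

Bidders usually know more about the object on sale than the econometrician does. An analyst who ignores this attributes differences between objects to differences between bidders, and so misjudges private information, markups and the optimal reserve price. Haile and Kitamura (2019) survey the problem.

When all relevant characteristics are observed, the statistical theory is well developed. Guerre, Perrigne and Vuong (2000, GPV hereafter) found the optimal rate for estimating the density of values. Ma, Marmer and Shneyerov (2019, MMS hereafter) derived the limiting distribution of the GPV estimator and justified bootstrap confidence bands. MMS name unobserved heterogeneity among the extensions left open.

Two models dominate that literature. In the *separable* model, a value combines a common and a private component (Li, Perrigne and Vuong, 2000; Krasnokutskaya, 2011). It is estimated by the deconvolution method of Li and Vuong (1998), whose analysis was refined by Bonhomme and Robin (2010) and Kurisu and Otsu (2022). The resulting rate bounds depend on the decay of the characteristic functions involved, and become logarithmic when that decay is exponential. Kato, Sasaki and Ura (2018) point out the lack of sharp rates and limit distributions for this method. They build a band for the density of the *common* component by test inversion.

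In the *nonseparable* model, a latent state changes the whole distribution of values. Hu, McAdams and Shum (2013) and D'Haultfœuille and Février (2015) identify such models from three bids, and Luo, Sang and Xiao (2022) prove consistency of a sieve likelihood estimator. We know of no optimal rate and no limit distribution for the density of private values in either model.

Our first result is the minimax rate in both models.

| Auction heterogeneity | Minimax sup-norm rate | Source |
|---|---|---|
| None | $(\log L/L)^{R/(2R+3)}$ | GPV |
| Unobserved, separable, $N\ge3$ bidders | $L^{-R/(2R+5)}$ | Theorems 3.1 and 5.1 |
| Observed scalar | $(\log L/L)^{R/(2R+4)}$ | GPV |
| Unobserved scalar, nonseparable, $N\ge2$ | $(\log L/L)^{R/(2R+6)}$ | Theorems 4.1 and 5.1 |

Each time, the denominator of the exponent rises by two, which is the price of one more differentiation. In the separable model the common components may be Gaussian, discrete, dependent across auctions, or fixed numbers. In the nonseparable model we assume no completeness condition.

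Our second result carries the inference theory of MMS over to both models. We obtain asymptotic normality, feasible standard errors, and uniform bands whose width can be within a power of $\log L$ of the minimax rate.

The source of the polynomial rates is equilibrium bidding. No one bids close to the highest possible value, so the bid density jumps to zero at the top of its support. Mixing over the latent state turns this jump into a kink, and a kink can be undone by one differentiation.

Several ingredients have precedents. Guerre and Luo (2026) use the same jump to identify unobserved competition. Learning about a latent variable from extreme measurements is the idea behind D'Haultfœuille and Février (2015). Van Es, Jongbloed and van Zuijlen (1998) exploit a jump in a *known* error density to solve a deconvolution problem. The equations of Section 4 are a triangular factorization of the kind studied by Gohberg and Krein (1970). Our second step is the formula of Marmer and Shneyerov (2012), and our bands follow the approach of Chernozhukov, Chetverikov and Kato (2014), as do those of MMS.

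Section 2 sets out the models. Sections 3 and 4 construct the estimators, Section 5 proves their optimality, Section 6 treats inference, and Section 7 concludes. The Appendix contains the proofs.

**Notation.** $P_L\varphi$ is the average of $\varphi$ over the $L$ auctions, and $P\varphi$ is its expectation. For a kernel $K$, put $K_h(u)=K(u/h)/h$. Primes on $K_h$ denote derivatives, $*$ denotes convolution, and $\|\cdot\|$ is the $L^2$ norm. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the model class and the tuning choices. A function is *$R$-smooth* if its partial derivatives of orders $0,\dots,R$ are continuous and bounded by such a constant. "W.h.p." means with probability tending to one uniformly over the class. A quantity is *polynomially small* if it is $O(L^{-c})$ for some $c>0$.

## 2 Data-Generating Process and the Second Step

Each auction has a known number $N$ of symmetric risk-neutral bidders and no binding reserve price. The bidders in auction $l$ observe a state $Y_l$. Given $Y_l$, their values $V_{il}$ are i.i.d. with CDF $F(\cdot|Y_l)$, and they bid $B_{il}=s(V_{il}|Y_l)$, where

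$$
s(v|y)=v-\int_{-\infty}^{v}\left(\frac{F(u|y)}{F(v|y)}\right)^{N-1}du. \tag{2.1}
$$

The econometrician sees only the bids. The index $i$ is unrelated to the size of the bid.

A latent state needs a normalization. We label each state by the highest bid it can generate, so the support of the bids given $Y=y$ ends at $y$. This bid is the expected maximum of $N-1$ values. It therefore increases strictly with any state that raises values in the sense of first-order stochastic dominance.

Fix an integer $R\ge2$ and constants $M>1$ and $\delta\in(0,1/4]$.

**Assumption 1 (Separable model).** $N\ge3$ and $V_{il}=Y_l+V^\circ_{il}$. The $V^\circ_{il}$ are i.i.d. and independent of $(Y_1,\dots,Y_L)$, whose joint law is arbitrary. Their density $f$ has support $[\underline v,\overline v]$. On the support, $f\ge1/M$, and the derivatives of $f$ of orders $0,\dots,R$ are continuous and bounded by $M$.

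Here $B_{il}=Y_l+X_{il}$, where the $X_{il}=s(V_{il}^\circ|0)$ are i.i.d. on an interval $[-\tau,0]$ of unknown length. The target is $f(t)$ for $t=v$ in $\mathcal I=[\underline v+\delta,\overline v-\delta]$.

**Assumption 2 (Nonseparable model).** $N\ge2$ and the auctions are i.i.d. Fix $4\delta<y_1<y_2$ and put $y_*=y_1-\delta$.

(a) The largest support point $\overline y$ of $Y$ lies in $[y_2+\delta,M]$. On $[y_*,\overline y]$, $Y$ has a density $\mu$, and $\mu\ge1/M$ on $[y_1,y_2+\delta]$.

(b) For $y\in[y_*,\overline y]$, values have support $[0,\overline v(y)]$ and a density $f(\cdot|y)\ge1/M$ there.

(c) On these domains, the partial derivatives of $\mu$, $\overline v$ and $f(\cdot|\cdot)$ of orders $0,\dots,R$ are continuous and bounded by $M$.

The target is now $f(t)=f(v|y)$ for $t=(v,y)$ in
$$\mathcal I=\{(v,y):y_1\le y\le y_2,\ \delta\le v\le\overline v(y)-\delta\}.$$
The density $\mu$ may or may not vanish at $\overline y$. States below $y_*$ are unrestricted.

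Let $G$, $g$ and $\gamma$ be the CDF, the density and the density derivative of $X$ in the separable model, and of $B$ given $Y=y$ in the nonseparable model. Their argument is written $z$, so that $z=x$ or $z=(b,y)$. The inverse bidding strategy $\xi$ and the density of values satisfy

$$
\xi(b)=b+\frac{G(b)}{(N-1)g(b)},\qquad f(\xi(b))=\frac{(N-1)g(b)^3}{Ng(b)^2-G(b)\gamma(b)}, \tag{2.2}
$$

with $y$ suppressed. The first identity is the first-order condition of GPV. The second follows from $f(\xi)\xi'=g$.

Let $z(t)$ be the bid point that corresponds to $t$. By Lemma A.1, there is $\eta\in(0,\delta]$, depending only on the class, such that $z(t)$ is at distance at least $2\eta$ from both ends of the bid support for all $t\in\mathcal I$.

Sections 3 and 4 construct estimators $\hat G$, $\hat g$ and $\hat\gamma$. Given these, define $\hat\xi$ by (2.2), and let $\hat z(t)$ minimize $|\hat\xi-v|$ over a window. The window is $x\in[-\hat\tau+\eta,-\eta]$ in the separable model, with $\hat\tau$ defined below, and $b\in[\eta,y-\eta]$ in the nonseparable model. Our estimator is

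$$
\hat f(t)=\frac{(N-1)\hat g^3}{N\hat g^2-\hat G\hat\gamma}\Bigg|_{\hat z(t)}, \tag{2.3}
$$

set to zero when undefined.

**Assumption 3 (Kernels).** The following functions are infinitely differentiable on $\mathbb R$.

(a) $K$ and $K^+$ are supported on $[-1,1]$ and $[1,2]$ respectively. Both integrate to one and have vanishing moments of orders $1,\dots,R$.

(b) $J$ is supported on $[0,1]$, and $\int u^kJ(u)du=1\{k=1\}$ for $k=0,\dots,R$.

(c) $H$ is even and supported on $[-1,1]$, with $H(0)=1$ and $\int_0^1u^kH(u)du=0$ for $k=0,\dots,R-1$.

(d) $\zeta$ is a probability density supported on $[1/4,1/2]$.

Such kernels can be built as polynomials times a smooth bump.

**Assumption 4 (Bandwidths).** Let $m=5$ in the separable model and $m=6$ in the nonseparable model. For some $c>0$, $L^{-1/(m+2)+c}\le h\le L^{-c}$. The pilot bandwidth is $h_1=h\log^2L$. In the nonseparable model, $h_1=h$ is also allowed.

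## 3 Separable Heterogeneity

From the first three bids of an auction, form the range $W$ and the difference $D=\text{middle bid}-\text{highest bid}$. Both are free of $Y_l$. Put $E=\tau-W$. The pair $(D,E)$ has density

$$
p(x,e)=6\int_0^e g(-u)\,g(x-u)\,g(e-u-\tau)\,du,\qquad e-\tau<x<0. \tag{3.1}
$$

As $e\downarrow0$, $p(x,e)/e\to\kappa g(x)$, where $\kappa=6g(0)g(-\tau)$. An auction with a nearly maximal range thus nearly reveals its state, and its middle bid is nearly a draw from $g$.

This suggests a pilot estimator. Let $\hat\tau=\max_lW_l$ and $\mathcal K(u)=\int_{-\infty}^uK_{h_1}$, and define

$$
S(\varphi)=P_L\left[\varphi(D)\,h^{-2}J\left(\frac{\hat\tau-W}{h}\right)\right],\qquad \hat\kappa=S(1),\qquad \hat G(x)=\frac{S(\mathcal K(x-\cdot))}{\hat\kappa},\qquad \hat g=\hat G'.
$$

The pilot uses only auctions with $E\lesssim h$. To reach the exact rate we also need the others, since each dyadic range of $E$ carries a comparable amount of information about the fine structure of $g$. Define the weight

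$$
\omega(e)=\frac{\zeta(\log e/\log h)}{e\log(1/h)}\,1\{e>0\}.
$$

It is supported on $[h^{1/2},h^{1/4}]$ and satisfies $\int\omega=1$ and $\int e\,\omega(e)^2de=\|\zeta\|^2/\log(1/h)$. We estimate $\gamma$ by

$$
\hat\gamma(x)=\hat G''(x)+\hat\kappa^{-1}P_L\left[(K_h''-K_{h_1}'')(x-D)\,\omega(\hat\tau-W)\right]. \tag{3.2}
$$

The second term restores the frequencies between $1/h_1$ and $1/h$, which the pilot smooths away.

**Theorem 3.1 (Rate, separable model).** *Under Assumptions 1 and 3, with $h=L^{-1/(2R+5)}$ and $h_1=h\log^2L$, w.h.p.*
$$
\sup_{t\in\mathcal I}|\hat f(t)-f(t)|\lesssim L^{-R/(2R+5)}.
$$

**Remark 3.1.** The usual logarithm of sup-norm estimation is absent. Pooling over the order of $\log L$ scales of $E$ divides the variance by $\log L$, which cancels it.

**Remark 3.2 (Multiplicative heterogeneity).** If $V_{il}=Y_lV^\circ_{il}$, with $V^\circ$ bounded away from zero, the log bids have the additive structure above. The first step applies to them unchanged, and the inverse strategy becomes $e^x\{1+G(x)/((N-1)g(x))\}$.

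## 4 Nonseparable Heterogeneity

Differencing no longer removes the state. We use instead the joint density of two bids, which for $b\le y$ and $y\ge y_*$ is
$$p(b,y)=\int_y^{\overline y}g(b|u)g(y|u)\mu(u)\,du .$$
Let $\overline g(y)=g(y|y)$ be the size of the jump at the top of the bid support, and put

$$
\kappa(y)=\overline g(y)\mu(y),\qquad a(y)=\overline g(y)^2\mu(y),\qquad w(b,y)=\kappa(y)\gamma(b,y).
$$

Define $r$ and $d$ by

$$
\begin{aligned}
w(b,y)&=r(b,y)+\int_y^{\overline y}\gamma(b,u)\gamma(y,u)\mu(u)\,du,\\
\kappa(y)&=d(y)+\int_y^{\overline y}\gamma(y,u)\mu(u)\,du.
\end{aligned} \tag{4.1}
$$

The functions $r$, $d$ and $a$ are features of the observed distribution. Off the diagonal, $r=-\partial_1\partial_2p$. The function $d$ is minus the derivative of the marginal bid density, and $a$ is the size of the kink of $p$ along the diagonal. Equation (A.6) makes this precise.

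The integrands in (4.1) equal $w(b,u)w(y,u)/a(u)$ and $\kappa(u)w(y,u)/a(u)$. So (4.1) is a closed system, which can be solved from the highest state downward.

Choose a constant $\Lambda$ that bounds $|\gamma|/\overline g$ and $1/\overline g$ for $b\ge\eta$ throughout the class. Let $\langle\cdot\rangle$ denote clipping to $[-\Lambda,\Lambda]$, and set
$$
\Phi(u,u',a)=a\langle u/a\rangle\langle u'/a\rangle\ \text{ if } a>0,\qquad \Phi(u,u',a)=0\ \text{ if }a\le0 .
$$
With $\Psi_y(b',y')=K^+_{h_1}(y-y')H((y'-b')/h_1)$, estimate the inputs by

$$
\begin{gathered}
\hat r(b,y)=-P_L\left[(K^+_{2h_1})'(b-B_1)\,(K^+_{h_1})'(y-B_2)\right],\\
\hat d(y)=-P_L\left[(K^+_{h_1})'(y-B_1)\right],\qquad \hat a(y)=P_L\left[\partial_1\partial_2\Psi_y(B_1,B_2)\right].
\end{gathered}
$$

The kernels are off-center so that $\hat r$ never smooths across the diagonal and no input smooths across $\overline y$.

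Let $\hat y$ be the largest bid in the sample. On $\{\eta\le b\le y,\ y_1\le y\le\hat y\}$, let $(\hat w,\hat\kappa)$ be the unique continuous solution of

$$
\begin{aligned}
\hat w(b,y)&=\hat r(b,y)+\int_y^{\hat y}\Phi\big(\hat w(b,u),\hat w(y,u),\hat a(u)\big)\,du,\\
\hat\kappa(y)&=\hat d(y)+\int_y^{\hat y}\Phi\big(\hat\kappa(u),\hat w(y,u),\hat a(u)\big)\,du.
\end{aligned} \tag{4.2}
$$

Fixed-point iteration computes it. Finally, set

$$
\begin{gathered}
\hat g(b|y)=\frac{\hat a(y)-\int_b^y\hat w(u,y)\,du}{\hat\kappa(y)},\qquad \hat G(b|y)=1-\int_b^y\hat g(u|y)\,du,\\
\hat\gamma(b,y)=\frac{\hat w(b,y)-\hat r(b,y)-P_L[K_h'(b-B_1)K_h'(y-B_2)]}{\hat\kappa(y)}.
\end{gathered} \tag{4.3}
$$

The last formula replaces the off-center estimate of $r$ by a centered one at the point of interest.

**Theorem 4.1 (Rate, nonseparable model).** *Under Assumptions 2 and 3, with $h=h_1=(\log L/L)^{1/(2R+6)}$, w.h.p.*
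$$
\sup_{t\in\mathcal I}|\hat f(t)-f(t)|\lesssim(\log L/L)^{R/(2R+6)}.
$$

**Remark 4.1.** Since $\mu=\Phi(\kappa,\kappa,a)$ and $\Phi$ is Lipschitz, the proof also shows that $\Phi(\hat\kappa,\hat\kappa,\hat a)$ estimates $\mu$ on $[y_1,\hat y]$ at this rate.

## 5 Lower Bounds

Let $\mathcal P$ be the class defined by Assumption 1 or Assumption 2, and let $\rho_L$ be the corresponding rate in Theorem 3.1 or Theorem 4.1.

**Theorem 5.1 (Optimality).** *If $M$ is large enough, there is $c>0$ such that*
$$
\liminf_{L\to\infty}\ \inf_{\check f}\ \sup_{P\in\mathcal P}P\Big(\sup_{t\in\mathcal I}|\check f(t)-f(t)|\ge c\rho_L\Big)\ge\frac12,
$$
*where the infimum is over all estimators based on all $N$ bids of every auction.*

The proof keeps the distribution of the state fixed, so the loss relative to GPV does not come from having to estimate that distribution. The theorem also shows that additional bids cannot improve either rate.

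Assumption 1 leaves the states unrestricted, and this makes the third bid indispensable.

**Proposition 5.1.** *If $N=2$ in Assumption 1 and $M$ is large enough, no estimator of $f$ on $\mathcal I$ is sup-norm consistent uniformly over the class.*

## 6 Confidence Intervals and Uniform Confidence Bands

Both estimators are asymptotically linear. Define:

| | Separable, $z=x$ | Nonseparable, $z=(b,y)$ |
|---|---|---|
| $\psi_z$ | $K_h''(x-D)\,\omega(\tau-W)$ | $-K_h'(b-B_1)K_h'(y-B_2)$ |
| $\sigma_L$ | $(Lh^5\log(1/h))^{-1/2}$ | $(Lh^6)^{-1/2}$ |
| $\Omega(z)$ | $\kappa\,g(x)\,\lVert K''\rVert^2\lVert\zeta\rVert^2$ | $p(b,y)\,\lVert K'\rVert^4$ |

Let
$$A(t)=\frac{G\,f(t)^2}{(N-1)\,g^3\,\kappa},$$
with $G$, $g$ and $\kappa$ evaluated at $z(t)$. As in MMS, we undersmooth:

$$
h_1=h\log^2L,\qquad h_1^R\le\sigma_L/\log^2L. \tag{6.1}
$$

For example, $h=L^{-1/(2R+m)}(\log L)^{-3}$ satisfies Assumption 4 and (6.1) for large $L$.

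**Theorem 6.1 (Asymptotic normality).** *Suppose that Assumption 1 or 2 holds, together with Assumptions 3 and 4 and (6.1). Then for each $t\in\mathcal I$,*
$$
\sigma_L^{-1}\big(\hat f(t)-f(t)\big)\to_d \mathrm N\big(0,\,A(t)^2\,\Omega(z(t))\big).
$$

Let $\hat\psi_t$ be $\psi_{\hat z(t)}$, with $\hat\tau$ in place of $\tau$ in the separable model. Let $\hat A(t)$ be the plug-in estimator of $A(t)$, and set
$$
\hat\varsigma(t)^2=P_L\hat\psi_t^2,\qquad \mathrm{se}(t)=\hat A(t)\hat\varsigma(t)/\sqrt L .
$$
Draw i.i.d. standard normal multipliers $\nu_1,\dots,\nu_L$, independent of the data, and form
$$
Z^*(t)=\sqrt L\,P_L[\nu\hat\psi_t]/\hat\varsigma(t).
$$
For a fixed nonempty compact set $\mathcal J$, let $c^*_\alpha$ be the $(1-\alpha)$-quantile of $\sup_{\mathcal J}|Z^*|$ given the data. The estimator need not be recomputed across bootstrap draws.

**Theorem 6.2 (Uniform confidence bands).** *Under the conditions of Theorem 6.1, for $\alpha\in(0,1)$,*
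$$
P\big(|\hat f(t)-f(t)|\le c_\alpha^*\,\mathrm{se}(t)\ \text{ for all }t\in\mathcal J\big)\to1-\alpha,
$$
*uniformly over the models in $\mathcal P$ with $\mathcal J\subseteq\mathcal I$. W.h.p. the band has width $O(\sigma_L\sqrt{\log L})$.*

A one-point set $\mathcal J$ gives a confidence interval. With the bandwidth suggested after (6.1), the width is $\rho_L$ times a power of $\log L$.

## 7 Conclusion

Unobserved heterogeneity makes the recovery of private values harder by exactly one derivative, in both the separable and the nonseparable model. The optimal rates are attained by explicit estimators, which also support the kind of inference that MMS developed for observed heterogeneity.

The results are asymptotic and take $R$ as known. We have not studied finite-sample performance or data-driven bandwidths. We also leave open asymmetric bidders, and nonseparable models in which the lower end of the value distribution moves with the state.

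## References

Bonhomme, S., Robin, J.-M., 2010. Generalized non-parametric deconvolution with an application to earnings dynamics. *Review of Economic Studies* 77, 491–533.

Chernozhukov, V., Chetverikov, D., Kato, K., 2014. Anti-concentration and honest, adaptive confidence bands. *Annals of Statistics* 42, 1787–1818.

Chernozhukov, V., Chetverikov, D., Kato, K., 2017. Central limit theorems and bootstrap in high dimensions. *Annals of Probability* 45, 2309–2352. arXiv:1412.3661.

D'Haultfœuille, X., Février, P., 2015. Identification of mixture models using support variations. *Journal of Econometrics* 189, 70–82.

Gohberg, I. C., Krein, M. G., 1970. *Theory and Applications of Volterra Operators in Hilbert Space*. American Mathematical Society.

Guerre, E., Luo, Y., 2026. Nonparametric identification of first-price auction with unobserved competition: A density discontinuity framework. arXiv:1908.05476.

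Guerre, E., Perrigne, I., Vuong, Q., 2000. Optimal nonparametric estimation of first-price auctions. *Econometrica* 68, 525–574.

Haile, P. A., Kitamura, Y., 2019. Unobserved heterogeneity in auctions. *Econometrics Journal* 22, C1–C19.

Hu, Y., McAdams, D., Shum, M., 2013. Identification of first-price auctions with non-separable unobserved heterogeneity. *Journal of Econometrics* 174, 186–193.

Kato, K., Sasaki, Y., Ura, T., 2018. Inference based on Kotlarski's identity. arXiv:1808.09375.

Krasnokutskaya, E., 2011. Identification and estimation of auction models with unobserved heterogeneity. *Review of Economic Studies* 78, 293–327.

Kurisu, D., Otsu, T., 2022. On the uniform convergence of deconvolution estimators from repeated measurements. *Econometric Theory* 38, 172–193.

Li, T., Perrigne, I., Vuong, Q., 2000. Conditionally independent private information in OCS wildcat auctions. *Journal of Econometrics* 98, 129–161.

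Li, T., Vuong, Q., 1998. Nonparametric estimation of the measurement error model using multiple indicators. *Journal of Multivariate Analysis* 65, 139–165.

Luo, Y., Sang, P., Xiao, R., 2022. Order statistics approaches to unobserved heterogeneity in auctions. arXiv:2210.03547.

Ma, J., Marmer, V., Shneyerov, A., 2019. Inference for first-price auctions with Guerre, Perrigne, and Vuong's estimator. *Journal of Econometrics* 211, 507–538.

Marmer, V., Shneyerov, A., 2012. Quantile-based nonparametric inference for first-price auctions. *Journal of Econometrics* 167, 345–357.

Tsybakov, A. B., 2009. *Introduction to Nonparametric Estimation*. Springer.

van Es, B., Jongbloed, G., van Zuijlen, M., 1998. Isotonic inverse estimators for nonparametric deconvolution. *Annals of Statistics* 26, 2395–2406.

## Appendix: Proofs

Throughout, $L$ is large enough, with a threshold that is uniform over the class.

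### A.1 Preliminaries

The first lemma is a uniform version of Proposition 1 of GPV. In the nonseparable model, smoothness is joint in $(b,y)$ for $y\in[y_*,\overline y]$.

**Lemma A.1.** *In both models, $\partial_vs\asymp1$ and $g\asymp1$. The functions $G$, $g$, $\xi$ and $\xi'$ are $R$-smooth on the whole bid support. For each fixed $\eta>0$, $\gamma$ is $R$-smooth on the part of the support at distance at least $\eta/2$ from its lower end.*

**Proof.** Let $u=v-\underline v$, with $\underline v=0$ in the nonseparable model. Then $F=uF_1(u)$, where $F_1(u)=\int_0^1f(\underline v+ut)\,dt$. By (2.1), $v-s=uF_2(u)$, where
$$F_2(u)=\int_0^1\{tF_1(ut)/F_1(u)\}^{N-1}dt.$$
Both $F_1$ and $F_2$ are $R$-smooth and bounded away from zero. The same holds for
$$\partial_vs=(N-1)f\,(v-s)/F=(N-1)fF_2/F_1.$$
By the inverse function theorem, $\xi$ is $R$-smooth. Hence so are $\xi'=1/\partial_vs(\xi)$, $G=F(\xi)$ and $g=f(\xi)\xi'$. Differentiating $(N-1)g\,(\xi-b)=G$ gives $\gamma=g^2\{N-(N-1)\xi'\}/G$. This is $R$-smooth wherever $G$ is bounded away from zero. ∎

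**Lemma A.2.** *Let $\varphi_\theta$ be functions of i.i.d. observations, indexed by a bounded subset of $\mathbb R^k$ and Lipschitz in $\theta$ with constant at most $L^C$. Suppose that $P\varphi_\theta^2\le\varsigma^2$ and $|\varphi_\theta|\le U$, with $U\ge1$. Then w.h.p.*
$$
\sup_\theta|(P_L-P)\varphi_\theta|+\sup_\theta|P_L[\nu\varphi_\theta]|\lesssim\varsigma\sqrt{\frac{\log L}{L}}+\frac{U\log^2L}{L}. \tag{A.1}
$$

**Proof.** W.h.p. $\max_l|\nu_l|\le3\sqrt{\log L}$. Truncating the multipliers at this level keeps their mean zero. Take a net of mesh $L^{-C-1}$, which has polynomially many points, and apply Bernstein's inequality with a union bound. Moving off the net changes each average by $O(\sqrt{\log L}/L)$. ∎

Our kernels are smooth, so the Lipschitz condition holds for every family below. Except for one family in Section A.4, we have $U\lesssim h^{-4}$. By Assumption 4, the last term of (A.1) is then polynomially smaller than $\sigma_L$, and we omit it.

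### A.2 The first step

Define a set of bid points $\mathcal B$ and a remainder rate $\Delta_L$ as follows.

- In the separable model, $\mathcal B=[-\tau+\eta,-\eta]$ and $\Delta_L=h^R+\sigma_L/\log^2L$.
- In the nonseparable model, $\mathcal B=\{\eta\le b\le y-\eta,\ y_1\le y\le y_2\}$ and $\Delta_L=h_1^R+\sqrt{\log L/(Lh_1^6)}$.

Both $\Delta_L$ and $\sigma_L$ are polynomially small.

**Proposition A.1.** *Under Assumption 1 or 2, and Assumptions 3 and 4, w.h.p. and uniformly in $z\in\mathcal B$,*
$$
|\hat G-G|+|\hat g-g|+|\hat\kappa-\kappa|\lesssim\Delta_L,\qquad \hat\gamma(z)-\gamma(z)=\kappa^{-1}(P_L-P)\psi_z+O(\Delta_L). \tag{A.2}
$$
*Moreover, $\kappa\asymp1$, $\Omega\asymp1$, $|P\psi_z|\lesssim1$ and $P\psi_z^2=(1+o(1))L\sigma_L^2\,\Omega(z)$.*

By Lemma A.2, the last statement implies that $\sup_{\mathcal B}|(P_L-P)\psi_z|\lesssim\sigma_L\sqrt{\log L}$ w.h.p.

**Proof for the separable model.** The pairs $(D_l,W_l)$ are i.i.d., whatever the states are. Lemma A.1 and (3.1) give $\tau\asymp1$, $\kappa\asymp1$ and $p(x,e)\asymp e$. Hence $P(E\le e)\asymp e^2$ for small $e$, and w.h.p.
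$$0\le\tau-\hat\tau\le\vartheta_L:=\sqrt{\log L/L}\le h.$$
We write $E-\vartheta$ in place of $\hat\tau-W$ and work with nonrandom $\vartheta\in[0,\vartheta_L]$. All bounds will be uniform in $(x,\vartheta)$, so we may set $\vartheta=\tau-\hat\tau$ at the end.

*Step 1: the pilot.* Let $\varphi=1$, or $\varphi=\mathcal K^{(j)}(x-\cdot)$ with $j\in\{0,1,2\}$. For $e\le\eta/4$, (3.1) gives $\int\varphi(x')p(x',e)\,dx'=e\rho(e)$, where
$$
\rho(e)=6\int_0^1g(-eu)\,g(e-eu-\tau)\,I(e,u)\,du
$$
and
$$
I(e,u)=\begin{cases}G(-eu)-G(e-eu-\tau),&\varphi=1,\\ (K_{h_1}*G)(x-eu)-G(e-eu-\tau),&j=0,\\ (K_{h_1}*G^{(j)})(x-eu),&j=1,2.\end{cases}
$$
By Lemma A.1, $\rho$ is $R$-smooth. Therefore $e\rho(e)=\Pi(e)+O(e^{R+1})$ for a polynomial $\Pi$ of degree at most $R$, with bounded coefficients and $\Pi'(0)=\rho(0)$. The moment conditions on $J$ give
$$
P\left[\varphi(D)h^{-2}J\left(\frac{E-\vartheta}{h}\right)\right]=\Pi'(\vartheta)+O(h^R)=\rho(0)+O(\vartheta_L+h^R).
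$$
Here $\rho(0)=\kappa$ if $\varphi=1$, and $\rho(0)=\kappa\,(K_{h_1}*G^{(j)})(x)$ otherwise.

Since $p(x,e)\lesssim e$, the summands have second moments $O(h^{-2}h_1^{-3})$. By Lemma A.2, the sampling error is $O(\sqrt{\log L/(Lh^2h_1^3)})=O(\sigma_L/\log^2L)$. It follows that
$$
\hat\kappa=\kappa+O(\Delta_L),\qquad \hat G^{(j)}=K_{h_1}*G^{(j)}+O(\Delta_L),\quad j=0,1,2. \tag{A.3}
$$
For $j\le1$, $K_{h_1}*G^{(j)}-G^{(j)}=O(h_1^{R+1})=O(h^R)$. This proves the first part of (A.2).

*Step 2: the mean of the correction.* Let $Q=(K_h-K_{h_1})*g$. Near $\mathcal B$ we have $|Q|\lesssim h_1^{R+1}$ and $|Q'|\lesssim h_1^R$. By (3.1) and Fubini's theorem,
$$
P\left[(K_h''-K_{h_1}'')(x-D)\,\omega(E-\vartheta)\right]=\int_0^\infty n(u)\,Q''(x-u)\,du, \tag{A.4}
$$
where
$$
n(u)=6g(-u)\int_0^\infty\omega(u+u'-\vartheta)\,g(u'-\tau)\,du'.
$$
The function $n$ is bounded and vanishes for $u\ge2h^{1/4}$. Also, $n(0)=\kappa+O(h^{1/4})$.

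From $|\omega^{(k)}(e)|\lesssim e^{-1-k}1\{e\ge h^{1/2}\}$ we get $|n'|\lesssim h^{-1/2}$ and $|n''|\lesssim h^{-1}$. Hence $|n'(0)|+\int|n''|\lesssim h^{-3/4}$. Two integrations by parts turn (A.4) into
$$
n(0)Q'(x)+n'(0)Q(x)+\int_0^\infty n''(u)Q(x-u)\,du=\kappa Q'(x)+O\big(h^{1/4}h_1^R+h^{-3/4}h_1^{R+1}\big).
$$
The error is $O(h^R)$. The analogue of (A.4) with $K_h*g$ in place of $Q$ gives $|P\psi_x|\lesssim1$, because $g''$ is bounded near $\mathcal B$.

*Step 3: the noise of the correction.* On the support of $\psi_x$ we have $p(x',e)=\kappa g(x)\,e\,(1+O(h^{1/4}))$. Therefore
$$
P\psi_x^2=(1+o(1))\,\kappa g(x)\,h^{-5}\|K''\|^2\int e\,\omega(e)^2de=(1+o(1))L\sigma_L^2\,\Omega(x).
$$
The summand in (3.2) differs from $\psi_x$ by
$$
K_h''(x-D)\{\omega(E-\vartheta)-\omega(E)\}-K_{h_1}''(x-D)\,\omega(E-\vartheta). \tag{A.5}
$$
Since $|\omega'|\lesssim h^{-1}$, the first term has second moment $O(h^{-7}\vartheta_L^2)$, which is polynomially smaller than $L\sigma_L^2$. The second term has second moment $O(h_1^{-5}/\log L)=O(L\sigma_L^2/\log^{10}L)$. By Lemma A.2, the centered average of (A.5) is $O(\sigma_L/\log^2L)$.

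Combining the three steps,
$$
\hat\gamma=K_{h_1}*\gamma+Q'+\kappa^{-1}(P_L-P)\psi_x+O(\Delta_L).
$$
Finally, $K_{h_1}*\gamma+Q'=K_h*\gamma=\gamma+O(h^R)$. ∎

**Proof for the nonseparable model.** By Lemma A.1 and (4.1), the functions $r$, $d$ and $a$ are $R$-smooth on the convex set $\{\eta/2\le b\le y,\ y_*\le y\le\overline y\}$.

*Step 1: moment identities.* Let $\Psi$ be smooth and supported in $[\eta/2,\overline y]\times[y_*,\overline y]$. States below $y_*$ contribute nothing to $P[\partial_1\partial_2\Psi(B_1,B_2)]$. For $u\ge y_*$, integrating by parts in each bid gives
$$
\begin{aligned}
\mathrm E[\partial_1\partial_2\Psi(B_1,B_2)\mid Y=u]={}&\overline g(u)^2\Psi(u,u)+\iint_{b,y<u}\Psi(b,y)\gamma(b,u)\gamma(y,u)\,db\,dy\\
&-\overline g(u)\int_{b<u}\{\Psi(b,u)+\Psi(u,b)\}\gamma(b,u)\,db.
\end{aligned}
$$
Integrate against $\mu$ and use (4.1). Together with the one-dimensional version, for smooth $\chi$ supported in $[y_*,\overline y]$, this yields
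$$
\begin{gathered}
P[\partial_1\partial_2\Psi(B_1,B_2)]=\int a(u)\Psi(u,u)\,du-\iint\Psi(b,y)\,r(b\wedge y,b\vee y)\,db\,dy,\\
P[\chi'(B_1)]=\int\chi(y)\,d(y)\,dy.
\end{gathered} \tag{A.6}
$$

*Step 2: the inputs.* Let $\eta\le b\le y$ and $y_1\le y\le\overline y$. The test function behind $\hat r(b,y)$ is supported on
$$[b-4h_1,b-2h_1]\times[y-2h_1,y-h_1],$$
and it vanishes whenever its first argument is at least its second. By (A.6) and Taylor's theorem, $\mathrm E\hat r=r+O(h_1^R)$. In the same way, $\mathrm E\hat d=d+O(h_1^R)$.

For $\hat a(y)$, the first term in (A.6) equals $K^+_{h_1}*a(y)=a(y)+O(h_1^R)$. In the second term, fix $y'$ and expand $r(b'\wedge y',b'\vee y')$ in $b'$ around $y'$, separately for $b'<y'$ and for $b'>y'$. This is legitimate because $b'\le y'+h_1\le\overline y$. The one-sided moment conditions on $H$ remove both Taylor polynomials and leave $O(h_1^{R+1})$.

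The density $p$ is bounded, so all summands have second moments $O(h_1^{-6})$. By Lemma A.2, w.h.p. and uniformly on this domain,
$$
|\hat r-r|+|\hat d-d|+|\hat a-a|\lesssim\Delta_L. \tag{A.7}
$$

*Step 3: the cutoff.* Let $\pi(y)=\int_y^{\overline y}\mu$. Since $g\gtrsim1$ and $\pi$ is $M$-Lipschitz,
$$
P(B_1>y)\gtrsim\int_y^{\overline y}(u-y)\mu(u)\,du=\int_y^{\overline y}\pi(u)\,du\ge\frac{\pi(y)^2}{2M}.
$$
Apply this at a point $y>y_2$ where $\pi(y)=\sqrt{\log L/L}$. It follows that w.h.p. $y_2<\hat y\le\overline y$ and $\pi(\hat y)\le\sqrt{\log L/L}$.

*Step 4: stability.* The map $\Phi$ is continuous. For $a>0$, its partial derivatives exist almost everywhere and are bounded by $\Lambda$, $\Lambda$ and $3\Lambda^2$. So $\Phi$ is globally Lipschitz. For large $C$, the right side of (4.2) is therefore a contraction in the supremum norm weighted by $e^{-C(\hat y-y)}$. This gives existence and uniqueness of the solution.

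Clipping is inactive at the true values, and the true integrands vanish where $a=0$. Thus $(w,\kappa)$ satisfies (4.2) with inputs $(r,d,a)$ and upper limit $\overline y$. The integrals over $[\hat y,\overline y]$ are $O(\pi(\hat y))=O(\Delta_L)$. Put
$$\epsilon(y)=|\hat\kappa(y)-\kappa(y)|+\sup_{\eta\le b\le y}|\hat w(b,y)-w(b,y)|.$$
Subtracting the two systems and using (A.7),
$$
\epsilon(y)\lesssim\Delta_L+\int_y^{\hat y}\epsilon(u)\,du .
$$
Gronwall's inequality gives $\epsilon\lesssim\Delta_L$ on $[y_1,\hat y]$.

On $[y_1,y_2]$ we have $\kappa\asymp1$, and $g(b|y)=\{a(y)-\int_b^yw(u,y)\,du\}/\kappa(y)$. The first part of (A.2) now follows from (4.3).

For $z\in\mathcal B$, (A.6) gives $P\psi_z=r(z)+O(h^R)$. The numerator of $\hat\gamma$ is therefore $w+(P_L-P)\psi_z+O(\Delta_L)$, which proves the second part. Lastly, $p$ is Lipschitz near $\mathcal B$, and it is bounded below there because $\mu\ge1/M$ on $[y_2,y_2+\delta]$. A change of variables gives the formula for $P\psi_z^2$. ∎

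### A.3 Proof of Theorems 3.1 and 4.1

Work on the event in Proposition A.1. The search window lies in $\mathcal B$ and contains $z(t)$, and $|\hat\xi-\xi|\lesssim\Delta_L$ on it. By the definition of $\hat z$, we get $|\xi(\hat z(t))-v|\lesssim\Delta_L$. Since $\xi'\asymp1$,
$$
\sup_{t\in\mathcal I}|\hat z(t)-z(t)|\lesssim\Delta_L. \tag{A.8}
$$

The denominator in (2.2) equals $(N-1)g^2\xi'\asymp1$. The derivative of that formula with respect to $\gamma$ is $Gf^2/((N-1)g^3)$. Expand (2.3) around the true $(G,g,\gamma)$ at $\hat z(t)$, and use (A.8) and the Lipschitz continuity of these functions. Uniformly on $\mathcal I$,
$$
\hat f(t)-f(t)=A(t)\,(P_L-P)\psi_{\hat z(t)}+O(\Delta_L+\sigma_L^2\log L), \tag{A.9}
$$
with $A\asymp1$. The error is thus $O(\Delta_L+\sigma_L\sqrt{\log L})$. Substituting the stated bandwidths gives both theorems. ∎

### A.4 Proof of Theorems 6.1 and 6.2

We use the following consequence of Propositions 2.1 and 4.1 and Lemma A.1 (Nazarov's inequality) in Chernozhukov, Chetverikov and Kato (2017).

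*Let $\mathbf X_1,\dots,\mathbf X_L$ be i.i.d. centered vectors in $\mathbb R^n$, $3\le n\le L^C$, whose coordinates have unit variance and are bounded by $L^{1/2-c}$. Let $\mathcal H_L$ be the CDF of the largest absolute coordinate of a centered Gaussian vector with the same covariance. Then:*

1. *the CDF of $|L^{-1/2}\sum_l\mathbf X_l|_\infty$ is uniformly within $o(1)$ of $\mathcal H_L$;*
2. *w.h.p. the same holds for the conditional CDF of $|L^{-1/2}\sum_l\nu_l(\mathbf X_l-\overline{\mathbf X})|_\infty$;*
3. *$\mathcal H_L$ is Lipschitz with constant $O(\sqrt{\log L})$.*

*The bounds depend only on $c$ and $C$.*

Under (6.1), $\Delta_L\lesssim\sigma_L/\log^2L$. By Assumption 4, $\Delta_L/h$ is then polynomially small. Let $\varsigma(t)^2=\mathrm{Var}\,\psi_{z(t)}\asymp L\sigma_L^2$, and define
$$
T(t)=\frac{\sqrt L\,(P_L-P)\psi_{z(t)}}{\varsigma(t)},\qquad T^*(t)=\frac{\sqrt L\,P_L[\nu(\psi_{z(t)}-P_L\psi_{z(t)})]}{\varsigma(t)}.
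$$
We have $|\psi_z|\lesssim h^{-7/2}$ in the separable model and $|\psi_z|\lesssim h^{-4}$ in the nonseparable model. In both cases,
$$
|\psi_{z(t)}|/\varsigma(t)\lesssim h^{-1}\sqrt{\log L}. \tag{A.10}
$$

*Step 1: estimated arguments.* Write $\psi_{z,\vartheta}$ for $\psi_z$ with $\tau-\vartheta$ in place of $\tau$. In the nonseparable model, ignore $\vartheta$. Consider the differences
$$\chi=\psi_{z',\vartheta}-\psi_{z,0},\qquad |z'-z|\lesssim\Delta_L,\quad 0\le\vartheta\le\vartheta_L.$$
By the mean value theorem, the change in $z$ contributes $O((\Delta_L/h)^2L\sigma_L^2)$ to $P\chi^2$. The change in $\vartheta$ was bounded after (A.5). Hence $P\chi^2$ is polynomially smaller than $L\sigma_L^2$. By Lemma A.2, both $\sup|(P_L-P)\chi|$ and $\sup|P_L[\nu\chi]|$ are polynomially smaller than $\sigma_L$ w.h.p.

*Step 2: standard errors.* Apply Lemma A.2 to $\psi_{z',\vartheta}^2/(L\sigma_L^2)$. As in (A.10), its envelope and its second moment are $O(h^{-2}\log L)$. Its sampling error is therefore polynomially small. Together with Step 1 and $|P\psi_z|\lesssim1$, this shows that $\hat\varsigma/\varsigma-1$ is polynomially small, uniformly in $t$. So is $\hat A/A-1$, by (A.2), (A.8) and (A.9).

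*Step 3: linearization.* Lemma A.2 gives $\sup|T|+\sup|T^*|\lesssim\sqrt{\log L}$ w.h.p. The centering term in $T^*$ is polynomially small, since $|P_L\psi_z|\lesssim1$ and $\varsigma\gtrsim h^{-2}$. Put $Z=(\hat f-f)/\mathrm{se}$. Steps 1 and 2 and (A.9) yield, w.h.p.,
$$
\sup_{\mathcal I}|Z-T|+\sup_{\mathcal I}|Z^*-T^*|\lesssim1/\log L. \tag{A.11}
$$
At a fixed $t$, (A.10) implies Lyapunov's condition, so $T(t)\to_d\mathrm N(0,1)$. Also $\mathrm{se}(t)^2/\sigma_L^2\to_pA(t)^2\Omega(z(t))$. This proves Theorem 6.1.

*Step 4: the band.* W.h.p., $T$ and $T^*$ are Lipschitz in $z(t)$, with constants polynomial in $L$. Their suprema over $\mathcal J$ are therefore within $1/L$ of their maxima over a nonrandom net of polynomial size. By (A.10), the quoted result applies on this net.

Its third part shows that perturbations of order $1/\log L$ are negligible. Markov's inequality turns (A.11) into a statement conditional on the data. Hence the CDF of $\sup_{\mathcal J}|Z|$ is uniformly within $o(1)$ of $\mathcal H_L$, and w.h.p. so is the conditional CDF of $\sup_{\mathcal J}|Z^*|$.

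Since $\mathcal H_L$ is continuous, $c_\alpha^*$ lies w.h.p. between its quantiles of levels $1-\alpha-o(1)$ and $1-\alpha+o(1)$. The coverage statement follows. These quantiles are $O(\sqrt{\log L})$ and $\mathrm{se}\asymp\sigma_L$, which gives the width. All bounds are uniform over the class. ∎

### A.5 Proof of Theorem 5.1

We use Theorem 2.5 of Tsybakov (2009) in the following form. Suppose that $n+1$ hypotheses are pairwise at distance at least $2\epsilon$, that $n\to\infty$, and that each has Kullback–Leibler divergence at most $(\log n)/10$ from the first. Then, for large $n$, every estimator errs by at least $\epsilon$ with probability at least $1/2$ under one of them.

*Step 1: hypotheses.* The baseline $P_0$ has uniform values, and hence uniform bids.

- In the separable model, $X$ is uniform on $[-1,0]$, and the states are i.i.d. uniform on $[0,2]$. Take $h=L^{-1/(2R+5)}$.
- In the nonseparable model, $g_0(b|y)=1/y$ on $[0,y]$, and $\mu(y)\propto y^N$ on $[y_*,y_2+\delta]$. Take $h=(\log L/L)^{1/(2R+6)}$.

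In both cases $h^R=\rho_L$. For large $M$, the baseline satisfies the bounds on $f$ with room to spare.

Let $\Theta$ be smooth and supported on $[-1,1]$, with $\Theta(0)=\Theta'(0)=0$ and $\Theta''(0)=1$. Put $\varepsilon=\theta h^{R+1}$ for a small constant $\theta>0$. Choose $n\asymp1/h$ centers spaced $3h$ apart, with $x_j\in[-0.6,-0.4]$ or $b_j\in[0.4y_1,0.6y_1]$. Under $P_j$, multiply the conditional bid density by $1+q_j$, where in the two models respectively
$$
q_j(b,y)=\varepsilon\,\Theta'\Big(\frac{b-y-x_j}{h}\Big),\qquad q_j(b,y)=\varepsilon\,\Theta'\Big(\frac{b-b_j}{h}\Big)\Theta''\Big(\frac{y-y_1}{h}\Big).
$$

These are densities with unchanged supports. All derivatives of $q_j$ up to order $R+1$ are $O(\theta)$. The same holds for $\xi_j-\xi_0$, where $\xi_j$ is defined by (2.2), and this difference vanishes outside the bump.

For small $\theta$, $\xi_j$ is thus strictly increasing. Its inverse solves the first-order condition for $F_j=G_j\circ\xi_j^{-1}$ with the correct initial value, so it is the equilibrium strategy (2.1). The derivatives of $f_j-f_0$ up to order $R$ are $O(\theta)$. Hence $P_j\in\mathcal P$, with the same set $\mathcal I$ for every $j$.

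At the center of bump $j$, the values of $G$, $g$ and $\xi$ are unchanged, while $\gamma$ changes by $g_0\theta h^R$. By (2.2), $|f_j-f_0|\asymp\theta h^R$ at the corresponding point of $\mathcal I$. At that point $f_k=f_0$ for all $k\ne j$. The hypotheses are therefore separated by a multiple of $\theta\rho_L$.

*Step 2: the likelihood ratio.* Let $\mathbf B$ denote all the bids of one auction. The likelihood ratio of $P_j$ to $P_0$ is $\mathrm E_0[\prod_i(1+q_j(B_i,Y))\mid\mathbf B]$. Expand the product. Terms with two or more factors $q_j$ are $O(\varepsilon^2)$. By symmetry, the $\chi^2$ divergence for one auction satisfies
$$
\chi^2(P_j,P_0)\lesssim\mathrm E_0\big[\overline q^{\,2}\big]+\varepsilon^4,\qquad \overline q=\mathrm E_0[q_j(B_1,Y)\mid\mathbf B],
$$
and $\varepsilon^4\le\varepsilon^2h^4$.

Under $P_0$, the state given $\mathbf B$ is uniform on an interval $I$. As a function of $y$, $q_j(B_1,y)$ is a bump of width $2h$ with integral zero. Consequently
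$$|\overline q|\lesssim\varepsilon\min(1,h/|I|),$$
and $\overline q=0$ unless an endpoint of $I$ falls inside the bump.

*Step 3: the nonseparable model.* Here $I=[y_*\vee\max_iB_i,\ y_2+\delta]$. If $\overline q\ne0$, then $|B_1-b_j|\le h$, and some other bid is within $h$ of $y_1$. This event has probability $O(h^2)$, and on it $|I|\gtrsim1$. Thus $\chi^2\lesssim\varepsilon^2h^4$, and
$$L\chi^2\lesssim\theta^2Lh^{2R+6}=\theta^2\log L.$$

*Step 4: the separable model.* Here $I=I'\cap[B_1,B_1+1]$, where $I'=[0,2]\cap\bigcap_{i\ge2}[B_i,B_i+1]$. The bump is centered at $B_1-x_j$, which is at distance at least $0.4$ from the ends of $[B_1,B_1+1]$. So $\overline q\ne0$ requires that $B_1-x_j$ be within $h$ of an endpoint of $I'$, and in that case $|I|\ge\min(|I'|,1/4)$. Given $Y$ and the other bids, this event has probability at most $4h$.

For $u<1/2$, the event $|I'|\le u$ forces two distinct variables among $Y,X_2,\dots,X_N$ to lie within $u$ of an end of their ranges. Hence $P_0(|I'|\le u)\lesssim u^2$, and
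$$
\mathrm E_0\big[\overline q^{\,2}\big]\lesssim\varepsilon^2h\,\mathrm E_0\Big[\min\Big(1,\frac{h}{|I'|}\Big)^2+h^2\Big]\lesssim\varepsilon^2h^3\log(1/h).
$$
Thus $L\chi^2\lesssim\theta^2Lh^{2R+5}\log(1/h)\lesssim\theta^2\log L$.

In both models the Kullback–Leibler divergence of the sample is at most $L\chi^2$, and $\log n\asymp\log L$. A small enough $\theta$ completes the proof. ∎

### A.6 Proof of Proposition 5.1

Let $g$ be one of the separable perturbations in Section A.5, with $\theta$ and $h$ fixed and small and with center $-0.4$. Let $\check g(x)=g(-1-x)$. Both are equilibrium bid densities of models in the class. Their value densities differ on $\mathcal I$, by an amount that does not depend on $L$.

Let the states be i.i.d. uniform on $[0,\Gamma]$. For $b_1\in[0,\Gamma-1]$, the joint density of the two bids is
$$\Gamma^{-1}\int g(u)\,g(u+b_2-b_1)\,du,$$
which does not change when $g$ is replaced by $\check g$. The event $B_1\notin[0,\Gamma-1]$ has probability at most $2/\Gamma$ under either model. The two laws of the sample are therefore within $2L/\Gamma$ in total variation. With $\Gamma=L^2$, no test can distinguish them asymptotically, so no estimator is consistent under both. ∎
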